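# Onset and reversal of the opposing behavior of the condensate and superfluid fractions of hard core bosons in a combined harmonic optical cubic lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of $N$ hard core bosons in a harmonic trap plus a cubic optical lattice of depth $V_0$ and wave vector $k$. Sakhel found numerically that raising $k$ increases the condensate fraction (CF) but lowers the superfluid fraction (SFF) given by the Pollock–Ceperley diffusion formula. We prove that this opposing behavior occurs for every $N\ge2$ in deep lattices, and we locate the point where it ends. Our main tool is a formula for the SFF with an error bound valid for all particle numbers, hard core diameters and lattice parameters. For large $V_0$ the SFF falls like $1/k$ up to $k_*\simeq2\sqrt{2V_0}/\ln V_0$ and then rises. For small spheres the CF jumps from $O(N^{-1/3})$ to one at $k_*/2$. At every fixed $V_0$ the SFF approaches its large-$k$ limit from below, with a $k^{-4}$ correction that does not depend on $N$ or on the diameter.

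## I. INTRODUCTION

An optical lattice affects Bose–Einstein condensation and superfluidity in different ways. Sakhel [1] simulated $N=8$ and $N=40$ hard spheres in a combined harmonic optical cubic lattice (CHOCL) at $V_0=10$ and three values of $k$. The chief result was that the CF grows with $k$ while the SFF, computed from the diffusion formula of Pollock and Ceperley [2], declines. The CF and SFF trends were obtained at different $N$, and their range of validity was left open.

Related Monte Carlo work has treated the CF in lattices [3], and has extracted the SFF from the slope of the center-of-mass diffusion curve [4,5]. Leggett's bounds [6] relate the SFF to the density profile; see Ref. [7] for recent work.

Without a lattice, the center of mass oscillates at the trap frequency whatever the interaction [8]. A lattice multiplies this frequency by $\sqrt{m/m^*}$, as shown in hydrodynamic theory by Krämer *et al.* [9]. Golovach *et al.* [10] gave related partial sum rules in one dimension. Rigorous effective mass theorems were proved by Allaire and Piatnitski [11] for one particle and by Sparber [12] for the nonlinear Schrödinger equation, at fixed depth in recoil units.

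For interacting bosons, rigorous results include superfluidity in the Gross–Pitaevskii limit [13] and condensation in a half-filled lattice model [14]. A recent preprint treats condensation of the homogeneous dilute hard sphere gas [15]. We know of no earlier theorem on the $k$ dependence of the CF and SFF of hard spheres in a CHOCL.

Here we work directly with the continuum many-body Hamiltonian. Our findings are these:

i) The SFF is the sum of an effective mass term and a zero-point term. The error bound holds at any interaction strength and any lattice depth (Theorem 1).

ii) In deep lattices the opposing behavior occurs in one and the same system. The CF goes from $O(N^{-1/3})$ to one while the SFF falls like $1/k$. The decline ends at $k_*$ (Theorem 2).

iii) For every fixed $V_0$, $N$ and diameter, the SFF rises at large $k$ according to a universal law (Theorem 3).

Section II sets up the method. Section III contains the results and their proofs, and Sec. IV the conclusions.

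## II. METHOD

### A. Hamiltonian

In trap units,

$$H=-\tfrac12\Delta+U+V_0\sum_{i=1}^N\left(\sin^2kx_i+\sin^2ky_i+\sin^2kz_i\right),\qquad U=\tfrac12\sum_i|\mathbf r_i|^2 .$$

It acts on $\Omega_a=\{|\mathbf r_i-\mathbf r_j|>a\ \text{for all } i\neq j\}$ with Dirichlet conditions, where $a>0$ is the hard core diameter. Since $\Omega_a$ is connected, the normalized ground state $\Psi>0$ is unique even without imposing Bose symmetry. It therefore shares all symmetries of $H$, and unsymmetrized trial functions are allowed. Its energy is $E$. The lattice-free Hamiltonian is $H_0$. We write

$$d=\pi/k,\qquad s=2V_0/k^2,\qquad \omega=\sqrt{2V_0}\,k=k^2\sqrt s$$

for the lattice spacing, the depth in recoil units and the frequency of one well. The letters $C,c$ denote positive constants.

### B. Definitions of the CF and SFF

The CF $n_0$ is the largest eigenvalue of the one-body density matrix normalized to trace one. Thus $\sqrt{n_0}$ is the operator norm of the kernel $\Psi(\mathbf r_1;\mathbf r_2,\dots,\mathbf r_N)$. It is 1-Lipschitz in the $L^2$ norm of $\Psi$ and is unchanged by one-particle isometries.

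Let $A=H-E$ and $X=\sum_ix_i$. By cubic symmetry, the diffusion formula at imaginary time $\beta$, averaged in the ground state, is

$$f_\beta=\frac{\langle[X(\beta)-X(0)]^2\rangle}{N\beta}=\frac2{N\beta}\langle X\Psi,(1-e^{-\beta A})X\Psi\rangle=\int g(\beta\nu)\,d\mu(\nu).\tag{1}$$

Here $g(y)=(1-e^{-y})/y$, and $\mu$ is defined by $\int\phi\,d\mu=\frac2N\langle X\Psi,A\phi(A)X\Psi\rangle$. The identity

$$\langle\phi\Psi,A\phi\Psi\rangle=\tfrac12\int|\nabla\phi|^2\Psi^2\tag{2}$$

shows that $\mu$ is a probability measure. As in Ref. [1], "SFF" means $f_\beta$. We also use the slope estimator $D_\beta=\partial_\beta(\beta f_\beta)=\int e^{-\beta\nu}d\mu$.

### C. The one-dimensional lattice

Let $u>0$ be the even periodic ground state of $-\frac12\partial_x^2+V_0\sin^2kx$, with energy $e_0$. A bar denotes the average over the cell $[-d/2,d/2]$, and $\overline{u^2}=1$. Define

$$t=1\big/\overline{u^{-2}}=m/m^*,\qquad z(x)=t\int_0^xu^{-2},\qquad \chi=x-z,\qquad\sigma^2=\overline{u^2\chi^2}.$$

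The function $z$ is the harmonic coordinate of homogenization theory [16]. It satisfies $u^2z'=t\le1$. The function $\chi$ is odd and periodic, with $|\chi|\le d/2$. For $a<d$ we also put

$$x_a=\frac{d-a}2,\qquad t_a=\frac{d}{2\int_0^{x_a}u^{-2}},\qquad \sigma_0^2=\overline{u^2x^2}.$$

The next facts are standard. We include a short proof.

**Lemma 1.** *The function $u$ decreases on $[0,d/2]$, and $t$ is a strictly decreasing function of $s$. As $s\to\infty$, with $a/d$ bounded away from one,*

$$\ln t=-2\sqrt s+O(s^{1/4}),\qquad \ln t_a=-2\sqrt s\left(1-\sin\frac{\pi a}{2d}\right)+O(s^{1/4}),$$

*and both $\sigma^2$ and $\sigma_0^2$ equal $(1+o(1))/(2\omega)$.*

*Proof.* On $[0,d/2]$, $u''$ changes sign once, from negative to positive, and $u'$ vanishes at both ends. Hence $q=-u'/u\ge0$. With $p=\sqrt{2V_0}\sin kx$ we have $q'=q^2-p^2+2e_0$.

At fixed $k$, differentiation with respect to $V_0$ (a dot) gives $(u^2\dot q)'=2u^2(\dot e_0-\sin^2kx)$. Since $\dot q$ vanishes at both ends, it is positive between them. Now $1/t$ is the average of $\cosh(2\int_x^yq)$ over $x,y\in[0,d/2]$, so it increases with $V_0$. By scaling, it depends only on $s$.

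Comparison with the oscillator gives $0\le e_0\le\omega/2$. Thus $y=q-p$ satisfies $|y'-y(q+p)|\le\omega$, and $q+p\ge|y|$.

- If $y>\sqrt\omega$ at some point, then $y$ keeps increasing. This contradicts $y(d/2)<0$.
- If $y<-2\sqrt\omega$ at some point, then $y'\le-\frac34y^2$ from there on. This would blow up within a distance $\omega^{-1/2}$, so the point lies within that distance of $d/2$. There we still have $y\ge-\sqrt{2V_0}$.

Consequently $\int_0^{d/2}|y|=O(s^{1/4})$. Integrating and normalizing,

$$\ln u(x)=-\sqrt s\,(1-\cos kx)+O(s^{1/4}).\tag{3}$$

This gives the estimates for $t$ and $t_a$.

The same bounds give $u(x)/u(0)\le Ce^{-c\xi^2}$ on the cell, where $\xi=\sqrt\omega\,x$. Any local limit of $u/u(0)$ is a positive square-integrable eigenfunction of the oscillator, so it equals $e^{-\xi^2/2}$. Dominated convergence gives $\sigma_0^2$. Finally, Eq. (3) shows that $z/d$ is exponentially small in $\sqrt s$ for $|x|\le d/4$, and that $u$ is exponentially small on the rest of the cell. Hence $\sigma-\sigma_0=O(de^{-c\sqrt s})$. ∎

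### D. Averaging over a period

In this subsection norms are those of $L^2(u^2dx)$. Put

$$TG(x)=G(x-d),\qquad MG(y)=\frac1d\int_y^{y+d}u^2G .$$

Let $P$ be the orthogonal projection onto functions that are constant in each lattice cell.

**Lemma 2.** *For $G\in H^1(\mathbb R)$,*

$$\|(T-1)G\|\le d\,t^{-1/2}\|G'\|,\qquad \|(1-P)G\|\le d\,\|G'\|/\sqrt8,\tag{4}$$

$$\|z'MG\|\le\sqrt t\,\|G\|,\qquad\|z'(M-1)G\|\le d\|G'\|,\qquad \big|\|z'G\|-\sqrt t\,\|G\|\big|\le d\|G'\|.\tag{5}$$

*Proof.* If $x,y$ lie in an interval $I$ of length $d$, then $|G(x)-G(y)|^2\le(d/t)\int_Iu^2G'^2$. Integration gives the first bound in (4) and the second in (5). Jensen's inequality gives the first in (5).

The last bound is the triangle inequality for $G(x)$ and $G(y)$ in the measure $d^{-1}u^2(x)z'(y)1_{y<x<y+d}\,dx\,dy$, whose marginals are $u^2dx$ and $z'dy$.

For the bound on $1-P$, use $|G(x)-G(0)|^2\le x\int_0^xG'^2$ on a half cell, together with the monotonicity of $u$. ∎

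These inequalities can be applied to one coordinate of a many-body function at a time.

### E. Removing the lattice from the wave function

Write $\Psi=WF$, where $W$ is the product of $u$ over all $3N$ coordinates. From now on, norms refer to the measure $W^2d\mathbf r$, and functions are extended by zero outside $\Omega_a$. In this representation

$$A=-\tfrac12W^{-2}\nabla\cdot W^2\nabla+U-(E-3Ne_0).$$

Let $U_0=\inf_{\Omega_a}U$.

**Lemma 3.** *There is an absolute constant $C_0\ge1$ such that, with $w=d+t^{1/4}$,*

$$E-3Ne_0-U_0\le\Lambda:=C_0N^{5/3}w(w+a).$$

*Proof.* Consider $\phi(x)=(1-|z(x)-x_0|/2w)_+$. It is supported in $|x-x_0|\le5w/2$. It satisfies $\int u^2\phi'^2=t/w$ and $\int u^2\phi^2\ge w/16$.

Take a product of $3N$ such functions, centered on a minimizer of $U$ dilated by the factor $1+10w/a$. The product respects the hard cores. Its kinetic energy is at most $CNw^2$. On its support,

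$$\sqrt{2U}\le(1+10w/a)\sqrt{2U_0}+5w\sqrt N .$$

A cubic packing gives $U_0\le Ca^2N^{5/3}$, and the claim follows. ∎

Note that $\Lambda\ge\sqrt t$. Put $B=A+\Lambda$ and $\|G\|_\pm=\|B^{\pm1/2}G\|$. A rigid translation shows that $U-U_0\ge X^2/2N$ on $\Omega_a$. Therefore

$$\|\nabla G\|^2\le2\|G\|_+^2,\qquad\|XG\|^2\le2N\|G\|_+^2,\qquad\Lambda\|G\|^2\le\|G\|_+^2,\qquad\|F\|_+^2=\Lambda.\tag{6}$$

We write $\partial_i=\partial/\partial x_i$ and $\partial=\sum_i\partial_i$. We split $X=Z+Y$, where $Z=\sum_iz(x_i)$ and $Y=\sum_i\chi(x_i)$. Since $u^2z'$ is constant,

$$A(ZF)=-\sum_iz'(x_i)\,\partial_iF.\tag{7}$$

## III. RESULTS AND DISCUSSION

### A. Condensate fraction

In this subsection $N$ is fixed, and limits are taken along sequences of $(V_0,k,a)$. The CF is governed by the length $\ell=t^{1/4}$. Let $n_{\rm HO}(\alpha)$ be the CF of $N$ spheres of diameter $\alpha$ in the trap without a lattice, so that $n_{\rm HO}(0)=1$.

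**Proposition 1.** *If $d/\ell\to0$ and $a/\ell\to\alpha\in[0,\infty)$, then $n_0\to n_{\rm HO}(\alpha)$. No bound on the depth $s$ is needed.*

*Proof.* Let $E_\alpha$ be the lattice-free ground state energy. For $\phi\in C_c^\infty(\Omega_\alpha)$, use the trial function $\phi(z(\mathbf r)/\ell)$, with $z$ applied to each coordinate. It eventually respects the hard cores. The weights $u^2$ and $u^2z'^2$ have cell averages $1$ and $t$, so Riemann sums give

$$\limsup\,(E-3Ne_0)/\sqrt t\le E_\alpha.\tag{8}$$

This includes $\alpha=0$, because the coincidence set has codimension three.

For the converse, let $K(x)=d^{-1}(1-|x|/d)_+$. The measure $d\Gamma=u^2(x)K(x-y)\,dx\,dy$ has marginals $u^2dx$ and $dy$. Let $SG(y)$ be the conditional expectation of $G(x)$ given $y$. Then

$$(SG)'(y)=d^{-2}\int_y^{y+d}u^2(1-T)G .$$

By (4) and the first estimate in the proof of Lemma 2,

$$t\int|(SG)'|^2dy\le\|G'\|^2,\qquad\int|G(x)-SG(y)|^2d\Gamma\le\frac{4d^2}t\|G'\|^2 .$$

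Apply $S$ to all coordinates of $F$, and call the result $\Phi$. By (8), $\|\nabla F\|=O(\ell)$. Hence $F$ and $\Phi$ are at distance $O(d/\ell)$ in $L^2(\Gamma^{\otimes3N})$. Both are embedded in that space by one-particle isometries, so their CFs differ by $o(1)$. With integrals over Lebesgue measure, we also have

$$t\int|\nabla\Phi|^2\le\|\nabla F\|^2,\qquad\Big(\int U\Phi^2\Big)^{1/2}\le\|\sqrt U F\|+O(d).$$

Moreover, $\Phi$ vanishes whenever a pair distance is less than $a-2\sqrt3\,d$.

Rescale lengths by $\ell$. The rescaled functions are precompact in $L^2$. Any limit is normalized, nonnegative, zero outside $\Omega_\alpha$, and has energy at most $E_\alpha$. Dilating it slightly outward shows that it lies in the Dirichlet form domain. It is therefore the lattice-free ground state. ∎

For the opposite regime, fill the sites of $\mathbb Z^3$ with $N$ particles in order of distance from the origin. Let $p_N$ be the number in the incomplete shell, or $1$ if all occupied shells are complete. Then $p_8=1$, $p_{40}=7$, and $p_N\le\min(N-1,CN^{2/3})$ for $N\ge2$.

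**Proposition 2.** *Suppose that $s\to\infty$, $\limsup a/d<1$, $t_a/d^4\to0$ and $s^{3/2}d^5/a\to0$. Then $\limsup n_0\le p_N/N$.*

*Proof.* Let $U_L=O(d^2)$ be the minimum of $U$ over $N$ distinct lattice sites.

*Energy.* Center the function $\phi(x)=(1-z(|x|)/z(x_a))_+$ on each coordinate of a minimizing configuration. The product respects the hard cores. We have $\int u^2\phi'^2=4t_a/d$. Since $z$ is convex on $[0,d/2]$, we also have $\phi\ge1-|x|/x_a$. As $\sigma_0=o(d)$, this gives $\int u^2\phi^2=d(1-o(1))$. Thus

$$E-3Ne_0\le U_L+o(d^2),\qquad\|\nabla F\|=O(d).\tag{9}$$

Let $\hat P$ be the product of the projections $P$ in all coordinates. By (4), $\|(1-\hat P)F\|=O(d^2)$. Each particle therefore has a root-mean-square distance $O(\sigma_0+d^3)=o(d)$ from its nearest site. If $U^c$ denotes $U$ evaluated at the nearest sites, (9) gives

$$\langle U^c\rangle\le U_L+o(d^2).\tag{10}$$

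*Double occupancy.* Let $\mathcal A$ be the event that particles 1 and 2 share a cell. Let $\mathcal A'\subset\mathcal A$ be the event that both lie in the central cube $Q$ of that cell, of side $l=\omega^{-1/2}$. Since $q\le p+\sqrt\omega$, the weight $u^2$ is comparable to $u(0)^2\ge1$ on $|x|\le l/2$. Hence $\mathcal A'$ carries at least a fraction $cs^{-3/2}$ of the weight of $\mathcal A$ in each cell.

For fixed $\mathbf r_2\in Q$, the function $F$ vanishes on a subset of $Q$ of volume at least $c\min(a,l)^3$. The Sobolev–Poincaré inequality, with exponent 6, then gives

$$\int_QF^2d\mathbf r_1\le\frac{Cl^3}{\min(a,l)}\int_Q|\nabla_1F|^2d\mathbf r_1 .$$

So $\|F1_{\mathcal A'}\|^2=O(d^5/a)$. Passing through $\hat PF$, which is constant in each cell, we obtain

$$\|F1_{\mathcal A}\|^2=O(s^{3/2}d^5/a)\to0 .$$

*Density matrix.* On configurations with distinct cells, $U^c$ either equals $U_L$ or exceeds it by at least $d^2/2$. By (10), we may therefore restrict $F$ to the minimizing configurations, with an error $o(1)$ in norm.

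Given particles $2,\dots,N$ in such a configuration, there are two possibilities. Either one site of a complete shell is empty, and particle 1 occupies it, or particle 1 is in the incomplete shell. The density matrix is thus block diagonal. Each inner site contributes a block of trace at most $1/N$. The incomplete shell contributes a block of trace at most $p_N/N$. ∎

### B. Superfluid fraction

The following is a quantitative Kohn theorem with the band mass.

**Theorem 1.** *There is an absolute constant $C$ such that, for all $N,a,V_0,k,\beta$,*

$$\left|\sqrt{f_\beta}-\sqrt{t\,g(\beta\sqrt t)+2\sigma^2/\beta}\,\right|\le C\mathcal E,\qquad\left|\sqrt{D_\beta}-\sqrt{t\,e^{-\beta\sqrt t}}\,\right|\le C\mathcal E,$$

*where $\mathcal E=\sqrt N\,d\,(1+\beta\Lambda)(\sqrt\Lambda+d/\beta)$ and $\Lambda$ is given in Lemma 3.*

*Proof.* The idea is to replace the total momentum by a finite difference of lattice translations. These commute exactly with both the lattice and the hard cores.

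Let $T_i$ and $M_i$ act on $x_i$. Put $T=T_1\cdots T_N$, $\eta=(T-1)F/d$ and $\delta=Nd\sqrt\Lambda$. By (4) and (6),

$$\|(T^{\pm1}-1)G\|\le d\sqrt{2N/t}\,\|G\|_+.\tag{11}$$

*Step 1: two equations of motion.* Only $U$ fails to commute with $T$. Hence

$$ATF=d\,(X-Nd/2)\,TF,\qquad\text{that is,}\qquad A\eta=\tfrac12(XT+TX)F .$$

For $G$ in the form domain, it follows that

$$\langle G,A\eta-XF\rangle=\tfrac12\langle XG,(T-1)F\rangle+\tfrac12\langle(T^{-1}-1)G,XF\rangle .$$

By (6) and (11), $\sqrt t\,\|A\eta-XF\|_-\le2\delta$. Since $|Y|\le Nd/2$ and $\sqrt t\le\Lambda$, we also have $\sqrt t\,\|YF\|_-\le\delta/2$. Therefore

$$\sqrt t\,\|A\eta-ZF\|_-\le\tfrac52\delta.\tag{12}$$

Next write $T-1=\sum_iS_i(T_i-1)$, where $S_i=T_1\cdots T_{i-1}$. In one variable, Fubini's theorem gives $t\langle G,(T-1)F\rangle=-d\langle z'MG,F'\rangle$. Together with (7), this yields

$$\langle G,AZF-t\eta\rangle=\sum_i\big\langle z'(x_i)(M_iS_i^{-1}G-G),\partial_iF\big\rangle .$$

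Decompose $M_iS_i^{-1}-1=M_i(S_i^{-1}-1)+(M_i-1)$. By (4) and (5), the left entry of the $i$th term has norm at most $d\sum_{j\le i}\|\partial_jG\|$. The factors of $t$ cancel here, which makes the estimate uniform in the depth. By (6),

$$\|AZF-t\eta\|_-\le2\delta.\tag{13}$$

We have the identity

$$(A-\sqrt t)ZF=(A+\sqrt t)^{-1}\big[A(AZF-t\eta)+t(A\eta-ZF)\big].$$

Equations (12) and (13) therefore give

$$\|(A-\sqrt t)ZF\|_-\le5\delta.\tag{14}$$

*Step 2: the slow part.* Put $\zeta=\sqrt{2/N}\,A^{1/2}ZF$, and let $\Pi$ be the spectral projection onto $A\le2\Lambda$. By (2) and (5),

$$\|\zeta\|=\|z'(x_1)F\|=\sqrt t+O(\mathcal E).$$

Let $h:[0,\infty)\to[0,1]$ have Lipschitz constant at most $\beta$. Treating $\nu\le2\Lambda$ and $\nu>2\Lambda$ separately, we find

$$\sqrt{\nu(\nu+\Lambda)}\;|h(\nu)-h(\sqrt t)|\le\sqrt6\,(1+\beta\Lambda)\,|\nu-\sqrt t| .$$

For $\nu>2\Lambda$ we also have $\sqrt{\nu(\nu+\Lambda)}\le\sqrt6\,|\nu-\sqrt t|$. Equation (14) now implies

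$$\|(1-\Pi)\zeta\|\le C\mathcal E,\qquad\|h(A)\zeta-h(\sqrt t)\,\Pi\zeta\|\le C\mathcal E.\tag{15}$$

*Step 3: the fast part.* Let $P$ now denote the product of the cell projections in $x_1,\dots,x_N$. Then $\|(1-P)G\|\le\frac d2\|G\|_+$. Since $\chi$ is odd, $PYP=0$ and $\|YPF\|=\sqrt N\sigma\|PF\|$. In particular,

$$\langle G,YF\rangle=\langle(1-P)G,YF\rangle+\langle PG,Y(1-P)F\rangle .$$

For $v=\sqrt{2/N}\,YF$, these facts and (6) give

$$\|v\|=\sqrt2\,\sigma+O(\sqrt N d^2\sqrt\Lambda),\qquad\|v\|_-\le C\sqrt N d^2.\tag{16}$$

The second bound shows that each of

$$\beta^{-1/2}\|\Pi v\|,\qquad\beta^{-1/2}\|e^{-\beta A}v\|,\qquad\|A^{1/2}e^{-\beta A/2}v\|$$

is at most $C\sqrt N d^2(1+\beta\Lambda)^{1/2}/\beta\le C\mathcal E$. The error in the first bound of (16), divided by $\sqrt\beta$, is also $O(\mathcal E)$.

*Step 4: assembly.* By (1),

$$\sqrt{f_\beta}=\big\|g(\beta A)^{1/2}\zeta+\beta^{-1/2}(1-e^{-\beta A})^{1/2}v\big\| .$$

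Since $|g'|\le g\le1$, Eq. (15) applies to $h(\nu)=g(\beta\nu)^{1/2}$. Up to $O(\mathcal E)$, the vector inside the norm is therefore

$$g(\beta\sqrt t)^{1/2}\,\Pi\zeta+\beta^{-1/2}(1-\Pi)v .$$

Its two terms are orthogonal, and their norms were computed above. This proves the first claim. The second follows in the same way from $\sqrt{D_\beta}=\|e^{-\beta A/2}(\zeta+A^{1/2}v)\|$. ∎

We also need a consequence of the standard third-moment sum rule.

**Proposition 3.** *For all parameters, $\int\nu^2d\mu\le1+\omega^2$ and $f_\beta\ge g(\beta\sqrt{1+\omega^2})$.*

*Proof.* In this proof we use the original representation. Rigid translations preserve $\Omega_a$. Take difference quotients of the Schrödinger equation along them, and use the fact that $H$ is closed. This gives $\partial\Psi\in D(H)$ and

$$A\,\partial\Psi=-\sum_i(x_i+V_0k\sin2kx_i)\,\Psi .$$

Since $AX\Psi=-\partial\Psi$, an integration by parts gives $\int\nu^2d\mu=1+\omega^2\langle\cos2kx_1\rangle$. The function $y\mapsto g(\beta\sqrt y)=\int_0^1e^{-\tau\beta\sqrt y}d\tau$ is convex and decreasing, so Jensen's inequality finishes the proof. ∎

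### C. The opposing behavior and its end

**Theorem 2.** *Fix $N\ge2$, $\beta>0$ and $a_0>0$. Let $V_0\to\infty$ with $0<a\le a_0$, and put $k_*=2\sqrt{2V_0}/\ln V_0$.*

*(a) Uniformly in $a$ and in $k\ge V_0^{1/3}$,*

$$\beta f_\beta=(1+o(1))\left[\sqrt t\,\big(1-e^{-\beta\sqrt t}\big)+\frac1{\sqrt{2V_0}\,k}\right].\tag{17}$$

*The first term increases with $k$ and the second decreases. At $k=\kappa k_*$, with $\kappa>0$ fixed,*

$$f_\beta=(1+o(1))\frac{\ln V_0}{4\beta\kappa V_0}\quad(\kappa<1),\qquad f_\beta=V_0^{-1/\kappa+o(1)}\quad(\kappa>1).$$

*The minimum of $f_\beta$ over $k\ge V_0^{1/3}$ lies at $(1+o(1))k_*$.*

*(b) For $\kappa<1$, $f_{\beta'}=(1+o(1))\,g(\beta'\omega)$ uniformly in $0<\beta'\le\beta$.*

*(c) Suppose that $ak_*\to\theta\in[0,\infty)$ and that $a\ge V_0^{-\gamma}$ for some $\gamma<5/2$. Let $\kappa_\theta\le\frac12$ be the smallest positive root of $2\kappa+\sin(\kappa\theta/2)=1$. Then*

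$$\limsup n_0\le p_N/N\quad(\kappa<\kappa_\theta),\qquad n_0\to1\quad(\kappa>\tfrac12).$$

*For $\kappa>\frac12$ we also have $D_\beta=(1+o(1))\,t=V_0^{-1/\kappa+o(1)}$.*

*Proof.* (a) In this range $d\to0$ and $\Lambda\le Cw$. By Young's inequality, for every $\epsilon>0$,

$$\mathcal E^2\le Cd^2(d+t^{1/4})\le\epsilon t+C_\epsilon d^{8/3}.$$

Moreover $\omega d^{8/3}\le CV_0^{-1/18}$. Hence $\mathcal E^2=o(t+1/\omega)$.

Next, $2\sigma^2=1/\omega+o(t+1/\omega)$. Along sequences with $s\to\infty$, this is Lemma 1. If $s$ stays bounded, then $t\ge c$ while $\sigma^2$ and $1/\omega$ tend to zero. Theorem 1 now gives (17).

At $k=\kappa k_*$, Lemma 1 gives

$$t=V_0^{-1/\kappa+o(1)},\qquad\omega=4\kappa V_0/\ln V_0,\qquad d=V_0^{-1/2+o(1)}.\tag{18}$$

The remaining claims follow from (18) and the monotonicity of the two terms in (17).

(b) Proposition 3 gives the lower bound. The product $\beta'f_{\beta'}$ increases with $\beta'$, so (a) gives $\beta'f_{\beta'}\le(1+o(1))/\omega$. This settles sequences with $\beta'\omega\to\infty$.

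For the other sequences, consider the distribution of $y=\nu/\omega$ under $\mu$. By Proposition 3 it is tight, and every limit has $\langle y^2\rangle\le1$. Taking $\beta'=\lambda/\omega$ shows that every limit has $\langle(1-e^{-\lambda y})/y\rangle\le1$ for all $\lambda$. Hence $\langle1/y\rangle\le1$. But $y^2+2/y\ge3$, with equality only at $y=1$. The limit is therefore the point mass at $1$, which proves (b).

(c) Let $\kappa<\kappa_\theta$. Then $a/d\to\kappa\theta/\pi<1$, and Lemma 1 gives

$$t_a=V_0^{-[1-\sin(\kappa\theta/2)]/\kappa+o(1)}=o(d^4).$$

Also $s^{3/2}d^5/a\le V_0^{\gamma-5/2+o(1)}\to0$. So Proposition 2 applies.

Let $\kappa>\frac12$. By (18), $d/\ell\to0$ and $a/\ell\to0$, so Proposition 1 gives $n_0\to1$. In this case $\Lambda=O(\sqrt t)$ and $\mathcal E=o(\sqrt t)$, and Theorem 1 gives the formula for $D_\beta$. ∎

Under the hypotheses of (c), raise $k$ from $\kappa_1k_*$ to $\kappa_2k_*$, where $\kappa_1<\kappa_\theta$ and $\frac12<\kappa_2<1$. Asymptotically, the CF rises from at most $p_N/N$ to one, while the SFF is multiplied by $\kappa_1/\kappa_2<1$. This is the opposing behavior.

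For $a\ll d$ we have $\kappa_\theta=\frac12$, so the rise of the CF is located sharply at $k_*/2$. By (b), the effect is not confined to small values of the SFF: at imaginary time $\beta'=\lambda/(\sqrt{2V_0}\,k_*)$ the SFF tends to $g(\lambda\kappa)$.

The decreasing term in (17) comes from zero-point motion inside the wells. It adds a constant to the diffusion curve and does not change its slope. Indeed, for $\frac12<\kappa<1$ the estimators $f_\beta$ and $D_\beta$ move in opposite directions.

### D. Can the SFF keep falling at large $k$?

It cannot, whatever the value of $V_0$.

**Theorem 3.** *For fixed $N$, $a$, $V_0$ and $\beta$, as $k\to\infty$,*

$$f_\beta=g(\beta)-\frac{V_0^2}{16k^4}\big[g(\beta)+e^{-\beta}\big]+o(k^{-4}).\tag{19}$$

*In particular, if $V_0>0$ and $\lambda>1$, then $f_\beta(\lambda k)>f_\beta(k)$ for all sufficiently large $k$.*

*Proof.* One-body perturbation theory gives $u=1+(V_0/4k^2)\cos2kx+O(k^{-4})$, and this expansion may be differentiated. With $\mathbf b=\nabla\ln W$, it follows that

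$$\chi'=\frac{V_0}{2k^2}\cos2kx+O(k^{-4}),\qquad\chi=O(k^{-3}),\qquad\mathbf b=O(k^{-1}),\qquad\nabla\mathbf b=O(1).$$

Since $W\to1$ uniformly, the min-max principle shows that the gap of $A$ converges to the positive gap of $H_0$. Also, $F$ converges in form norm to the ground state of $H_0$. The norm $\|\cdot\|_+$ is uniformly equivalent to that form norm.

*Step 1: displacing the trap.* Let $F_h$ and $\varepsilon(h)$ be the ground state and ground state energy of $A-hX$. By the gap and (6), both are analytic and bounded in a complex disk $|h|<r$ that does not depend on $k$ [17].

A real $h$ displaces the trap and lowers the energy by $Nh^2/2$. Thus $F_{nd}=T^nF$, and $\varepsilon(h)+Nh^2/2$ has period $d$. This periodic function extends boundedly to the strip $|\operatorname{Im}h|\le r/2$. Its nonconstant Fourier modes are therefore exponentially small, and second-order perturbation theory gives

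$$\int\nu^{-2}d\mu=-\varepsilon''(0)/N=1+O(e^{-ck}).\tag{20}$$

Let $\eta=\partial_hF_h|_{h=0}=A^{-1}XF$. The five-point formula for a derivative gives

$$\eta=JF+O(d^4)\ \text{ in norm},\qquad J=\frac{8(T-T^{-1})-(T^2-T^{-2})}{12d}.$$

*Step 2: regularity along the center of mass.* We have $H_0F=(E-3Ne_0)F+\mathbf b\cdot\nabla F$. The proof of Proposition 3 shows that $\partial F\in D(H_0)$. Differentiating,

$$H_0\,\partial F=(E-3Ne_0)\,\partial F-XF+(\partial\mathbf b)\cdot\nabla F+\mathbf b\cdot\nabla\partial F .$$

The last term can be absorbed on the left, so $\|H_0\partial F\|=O(1)$. The operator $H_0$ is the sum of a center-of-mass oscillator and a nonnegative operator that commutes with it. Hence $\|\partial^3F\|=O(1)$.

Take the Fourier transform along the center of mass, with $\partial\to i\xi$. The symbol of $J+\partial$ is bounded by $C|\xi|\min(1,|\xi d|^4)$. Therefore $(J+\partial)F=\partial R$, where $\|R\|=O(d^3)$ and $\|\partial R\|=O(d^2)$. Since

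$$\langle G,\partial R\rangle=\int G\,(W^2-1)\,\partial R-\int R\,\partial G,$$

we obtain $\|\eta+\partial F\|_-=O(k^{-3})$.

*Step 3: the slow part.* By (7), $AZF+\partial F=\sum_i\chi'(x_i)\partial_iF$. After multiplication by $k^2$, this tends weakly to zero in $L^2$, because $\nabla F$ converges strongly. The form domain embeds compactly in $L^2$, so $\|AZF+\partial F\|_-=o(k^{-2})$.

Combining this with Step 2 gives $\|AZF-\eta\|_-=o(k^{-2})$. The identity

$$(A-1)ZF=(A+1)^{-1}\big[A(AZF-\eta)+YF\big]$$

then yields

$$\|(A-1)ZF\|_-=o(k^{-2}).\tag{21}$$

*Step 4: conclusion.* Define

$$\psi(\nu)=g(\beta\nu)-g(\beta)+\tfrac12\beta g'(\beta)(\nu^{-2}-1).$$

By (20), $f_\beta-g(\beta)=\int\psi\,d\mu+O(e^{-ck})$. The function $\psi$ has a double zero at $\nu=1$. Above the gap it therefore satisfies $|\psi(\nu)|\le C(\nu-1)^2/(\nu+1)^2$. The vectors $XF$, $ZF$ and $YF$ are orthogonal to $F$ by parity. So (21) gives

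$$\big\||\psi(A)|^{1/2}A^{1/2}ZF\big\|=o(k^{-2}).$$

By (2), the spectral weight of the $Y$ part is

$$\tfrac2N\|A^{1/2}YF\|^2=\|\chi'(x_1)F\|^2=(1+o(1))\frac{V_0^2}{8k^4}.$$

Since $\|YF\|=O(k^{-3})$, only $O(k^{-6})$ of this weight lies in any fixed bounded frequency interval. The cross term between $Z$ and $Y$ is $o(k^{-4})$ by the Schwarz inequality. Hence

$$\int\psi\,d\mu=\psi(\infty)\frac{V_0^2}{8k^4}+o(k^{-4}),\qquad\psi(\infty)=-\tfrac12\big[g(\beta)+e^{-\beta}\big].\qquad∎$$

### E. Connecting with the work of Sakhel

Reference [1] attributes the decline of the SFF to stronger confinement within each well. Theorem 2 proves this mechanism for $k<k_*$, and shows that tunneling overtakes it at $k_*$.

Reference [1] also finds a nonzero SFF at extreme repulsion. Proposition 3 shows that the ground state value of this estimator always has a positive floor. At $V_0=10$, $k=\pi$ and $\beta=0.6$, it gives $f_\beta>0.11$ for every $N$ and $a$. A nonzero $f_\beta$ alone therefore does not establish superflow.

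Two of our definitions differ from those in the simulations.

- We average Eq. (1) in the exact ground state. Reference [1] uses the ends of a finite variational path, where the trial function still matters.
- We use the largest eigenvalue of the full density matrix. Reference [1] adds up the largest eigenvalues of the individual wells. With sharp cell boundaries, that sum is at least $1-d^2\Lambda/4N$ by (4) and (6). It thus tends to one on both sides of $k_*/2$ and misses the change found in Theorem 2(c).

Our error terms are not controlled at the simulated values $V_0=10$ and $\pi\le k\le1.4\pi$, so we do not decide those particular runs. The explicit terms of (19) give $0.67$ and $0.73$ at the two ends of that range. This suggests, but does not prove, that the ground state SFF is already rising there.

## IV. CONCLUSIONS

We have proved that the CF and SFF of hard core bosons in a CHOCL can move in opposite directions as $k$ grows, for every $N\ge2$. For small spheres in a deep lattice there are three regimes:

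| Range of $k$ | CF | SFF |
|---|---|---|
| $k<k_*/2$ | at most $p_N/N$ | falls like $1/k$ |
| $k_*/2<k<k_*$ | tends to one | falls like $1/k$ |
| $k>k_*$ | tends to one | rises with the tunneling |

The turning point $k_*$ does not depend, to leading order, on the particle number or the diameter. At any fixed depth the SFF eventually rises according to (19).

Theorem 1 and Proposition 3 hold for every $N$ with absolute constants, while the asymptotic results keep $N$ fixed. The error in Theorem 1 grows polynomially with $N$. Whether this growth can be removed, which would give access to the thermodynamic limit, remains open.
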